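\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\h}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\half}{\tfrac12}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Kontsevich's Formula beyond the Linear Case]{Kontsevich's Universal Formula and the Campbell-Baker-Hausdorff Formula beyond Linear Poisson Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the dual of a Lie algebra, Kontsevich's $\star$-product is the Campbell-Baker-Hausdorff (CBH) quantization corrected by loop graphs, and the correction is a ratio of Duflo factors. We extend this description to nonlinear Poisson structures. First we attach a Duflo factor to every Poisson structure on an open subset of $\R^d$. We then show that the one-loop factor of Kontsevich's formula is a ratio of three such factors times the square root of an explicit determinant. It was previously known only up to an undetermined coboundary. For the dual of an arbitrary Lie algebroid no higher loops occur, and we obtain Kontsevich's product in closed form, to all orders. Statements on rationality and convergence follow. We end with some open questions.
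\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\noindent{\bf Overview.} Kontsevich \cite{Ko} quantizes a Poisson structure $\alpha$ on an open subset of $\R^d$ by a weighted sum over graphs. The weights are difficult integrals which involve multiple zeta values \cite{FW,BPP}, so one would like to carry out the sum without evaluating them one at a time. On exponentials the product has the form
\[
e^{p\cdot x/\h}\star e^{q\cdot x/\h}=\exp\bigl(\h^{-1}S_0+S_1+\h S_2+\cdots\bigr),
\]
where $S_\ell(p,q,x)$ collects the connected graphs with $\ell$ independent cycles.

The main theorem of Kathotia \cite[Theorem 5.0.1]{Ka} concerns linear $\alpha$. It says that $S_0=H(p,q)\cdot x$, where $H$ is the Hausdorff series, and that all remaining terms come from loop graphs. These terms vanish for nilpotent Lie algebras (see also \cite{Ar}). They were left undetermined in \cite{Ka}, but by \cite[Section 8]{Ko} and \cite{Di,Sh,AST} they are given by
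\begin{equation}\label{linear}
e^{S_1}=\frac{j(p)\,j(q)}{j(H(p,q))},\qquad
j(p)=\det\Bigl(\frac{\sinh(\ad_p/2)}{\ad_p/2}\Bigr)^{1/2},\qquad S_2=S_3=\dots=0 .
\end{equation}

For nonlinear $\alpha$ the term $S_0$ is well understood. It generates the local symplectic groupoid built on Karasev's realization \cite{Kar,CDF,CD,Ca}. The best result we know of for $S_1$ is due to Cabrera and Ledesma \cite{CL}. They prove that $e^{S_1}$ agrees with a canonical half-density on this groupoid up to the coboundary of some function, and that the two are equal when $\alpha$ is linear.

In this paper we determine $S_1$ for every $\alpha$. Let $y(t)$, $0\le t\le1$, be the trajectory of the Hamiltonian $p\cdot x$ whose average position is $x$, and put
\[
J(x,p)=\exp\Bigl(-\frac12\int_0^1\log\det\frac{\pa y(t)}{\pa x}\,dt\Bigr).
\]
For linear $\alpha$ this is $j(p)$. Theorem \ref{main1} states that
\[
e^{S_1}=\frac{J(\pa_pS_0,p)\,J(\pa_qS_0,q)}{J(x,\pa_xS_0)}\;
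\det\bigl(1+N(x,\pa_xS_0)\,\pa_x^2S_0\bigr)^{1/2},
\]
where $N=(\pa_xy(0))^{-1}\pa_py(0)$. Along the way we identify the coboundary in \cite{CL}. It vanishes when $\alpha$ has constant divergence, but not for the quadratic bracket $\{\xi,u\}=u^2$.

Theorem \ref{main2} then extends Kathotia's theorem, together with \eqref{linear}, from Lie algebras to all Lie algebroids, with an optional magnetic term. For these brackets, which may be arbitrarily nonlinear along the base, we obtain the whole Kontsevich product in closed form. For general $\alpha$ we make no claim about the terms $S_\ell$ with $\ell\ge2$.

\head{Layout.} Section 1 recalls Kontsevich's formula. Section 2 introduces $J$, computes it in examples, and sets up the CBH formula of a Lie algebroid. Section 3 computes, through one loop, the product of an arbitrary function with a coordinate. Section 4 uses associativity to pass from there to the product of two exponentials. Section 5 states the main theorems and completes their proofs.

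\head{Note.} Several ideas are borrowed. The reduction to products with one linear factor, and the integration in Lemma \ref{wedge}, come from \cite{Ka}. The tree-level statements are known from \cite{CDF,CD,Ca}; we reprove them briefly in our conventions. The use of half-densities for $S_1$ is that of \cite{CL}. Our one deep input besides associativity is the cyclicity theorem of Felder and Shoikhet \cite{FS}. The link between invariance of the integral and the Duflo factor was exploited for $\mathfrak{su}(2)$ in \cite{KV}. The graphs and test vector fields of Section \ref{secdiag} come from the theory of volume-preserving integrators \cite{CM,IQT}. Homogeneous $\star$-products on duals of Lie algebroids are constructed in \cite{NW} and classified in \cite{DES}, and the count in Section \ref{seccount} is the graph form of this homogeneity.

\section{Kontsevich's Product}

\subsection{The Formula}

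\noindent{\bf Notation:} $U\subset\R^d$ is open, $\A=C^\infty(U)$, and $\{f,g\}=\alpha^{ij}\pa_if\,\pa_jg$ is a Poisson bracket on $\A$. Repeated indices are summed. The divergence of $\alpha$ is $\mu^i=\pa_j\alpha^{ij}$. A {\em series} is a formal power series in covectors $p,q$ with coefficients in $\A$. Substitutions $x\mapsto x+O(p,q)$ are made by Taylor's formula, and flows, inverses and logarithms are formal.

\medskip

A graph $\Gamma\in G_n$ has {\em aerial} vertices $1,\dots,n$ and {\em ground} vertices $X,Y$. Each aerial vertex $k$ emits an ordered pair of edges $e_k^1,e_k^2$, which end at two distinct vertices other than $k$. To form $B_\Gamma(f,g)$, give each edge an index, put $f$ at $X$ and $g$ at $Y$, and put at each aerial vertex the component of $\alpha$ named by its outgoing edges. Each edge differentiates the function at its end. Then multiply, and sum over the indices.

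On the upper half-plane $\HH$ let
\[
\lambda(\zeta,\zeta')=\frac1{2\pi}\bigl(\arg(\zeta-\zeta')+\arg(\zeta-\overline{\zeta'})\bigr).
\]
Place $X$ at $0$ and $Y$ at $1$, and let the aerial vertices range over the space $\HH_n$ of configurations of $n$ points in $\HH$. An edge $e$ from $\zeta$ to $\zeta'$ gives the form $d\lambda_e=d\lambda(\zeta,\zeta')$. Kontsevich's product, normalized as in \cite{Ka}, is
\[
f\star g=\sum_{n\ge0}\frac{\h^n}{2^nn!}\sum_{\Gamma\in G_n}w(\Gamma)B_\Gamma(f,g),\qquad
w(\Gamma)=\int_{\HH_n}\bigwedge_{k=1}^nd\lambda_{e_k^1}\wedge d\lambda_{e_k^2}.
\]
It begins with $fg+\frac\h2\{f,g\}$. We use three facts about it.

\begin{itemize}
\item[(F1)] The integrals converge absolutely, and $\star$ is associative with unit $1$ \cite{Ko}.
\item[(F2)] Exchanging $X$ and $Y$ multiplies $w(\Gamma)$ by $(-1)^n$. Indeed, $\zeta\mapsto1-\bar\zeta$ negates each of the $2n$ forms and reverses the orientation of $\HH$.
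\item[(F3)] If $U=\R^d$ and $\mu=0$, then $\int(f\star g)h\,dx=\int(g\star h)f\,dx$ for all compactly supported $f,g,h$ \cite[Section 1, Corollary]{FS}.
\end{itemize}

\subsection{Prime Graphs and Symbols}

An edge is {\em aerial} if it ends at an aerial vertex. A graph with $n\ge1$ is {\em prime} if it is connected after $X$ and $Y$ are deleted. Its {\em loop number} is then
\[
\ell=\#\{\text{aerial edges}\}-n+1 ,
\]
and it has $n+1-\ell$ edges to the ground. The polynomial
\[
B_\Gamma(p,q)=e^{-(p+q)\cdot x}B_\Gamma(e^{p\cdot x},e^{q\cdot x})
\]
is therefore homogeneous of degree $n+1-\ell$. Let $S_\ell(p,q,x)$ be the sum of the terms $w(\Gamma)B_\Gamma(p,q)/(2^nn!)$ over all prime graphs of loop number $\ell$, with $(p+q)\cdot x$ added when $\ell=0$.

Both $w(\Gamma)$ and $B_\Gamma(p,q)$ are multiplicative over prime components. Writing $e_p=e^{p\cdot x/\h}$, the exponential formula for labelled graphs gives, as in \cite{Ka,CDF},
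\begin{equation}\label{symbol}
e_p\star e_q=e^{S/\h},\qquad S=S_0+\h S_1+\h^2S_2+\cdots ,
\end{equation}
in $\A((\h))[[p,q]]$. From (F1) and (F2),
\begin{equation}\label{parity}
S(p,0,x)=S(0,p,x)=p\cdot x,\qquad S_\ell(p,q,x)=(-1)^{\ell-1}S_\ell(-q,-p,x).
\end{equation}
Throughout, $x_1=\pa_pS_0$ and $x_2=\pa_qS_0$. Both are $x+O(p,q)$.

\begin{lemma}\label{wkb}
For $F\in\A$, the product $(Fe_p)\star e_q$ equals $e^{S/\h}$ times
\[
F(x_1)+\h\Bigl(\pa_kF(x_1)\,\pa_{p_k}S_1+\half\,\pa_k\pa_lF(x_1)\,\pa_{p_k}\pa_{p_l}S_0\Bigr)+O(\h^2).
\]
The same holds for $e_p\star(Fe_q)$, with $x_2$ and $\pa_q$ in place of $x_1$ and $\pa_p$.
\end{lemma}

\begin{proof}
If $F$ is a polynomial, then $Fe_p=F(\h\pa_p)e_p$. So the product is $F(\h\pa_p)e^{S/\h}$, and the formula follows from the Leibniz rule. In general, each coefficient of $e^{-S/\h}((Fe_p)\star e_q)$ at a given point depends on only a finite jet of $F$. We may thus replace $F$ by a Taylor polynomial.
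\end{proof}

\section{A Duflo Factor for Nonlinear Brackets}

\subsection{Centred Trajectories}\label{sectraj}

Let $v_p=\{p\cdot x,\cdot\,\}$, so that $v_p^j=p_i\alpha^{ij}$, and let $\phi_p^t$ be its flow. The averaging map $m_p=\int_0^1\phi_p^t\,dt$ is the identity modulo $p$, so it is invertible.

\begin{dfn}
The {\bf centred trajectory} is $y(t)=y(t;x,p)=\phi_p^t(m_p^{-1}(x))$. Its endpoints are $a(x,p)=y(0)$ and $b(x,p)=y(1)$. The {\bf Duflo factor} of $\alpha$ is
\[
J(x,p)=\exp\Bigl(-\frac12\int_0^1\log\det\pa_xy(t)\,dt\Bigr).
\]
\end{dfn}

The map $a$ is Karasev's realization \cite{Kar}. The curve $y$ is the unique solution of $\dot y=v_p(y)$ with $\int_0^1y\,dt=x$. Equivalently,
\begin{equation}\label{fixed}
y(t)=x+\int_0^1K(t,s)\,v_p(y(s))\,ds,\qquad K(t,s)=s-\mathbf 1_{s>t}.
\end{equation}
Reversing time, and using $p\cdot v_p=0$, we get
\begin{equation}\label{reverse}
y(t;x,-p)=y(1-t;x,p),\qquad p\cdot y(t)=p\cdot x .
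\end{equation}
In particular $a(x,-p)=b(x,p)$. Next set
\begin{gather*}
h(t)=(\dv v_p)(y(t))=p\cdot\mu(y(t)),\qquad \kappa=\frac12\int_0^1\Bigl(t-\frac12\Bigr)h(t)\,dt,\\
T=\tr\pa_xb-d-\int_0^1t\,h(t)\,dt .
\end{gather*}
By \eqref{reverse}, $J$ and $\kappa$ are even in $p$. Write $\mathsf a=\log\det\pa_xa$ and $\mathsf b=\log\det\pa_xb$. Liouville's formula reads $\log\det\pa_xy(t)=\mathsf a+\int_0^th$, and it gives
\begin{equation}\label{Jkappa}
\log J=-\half\,\mathsf a-\half\int_0^1(1-t)h(t)\,dt=\kappa-\tfrac14(\mathsf a+\mathsf b).
\end{equation}

On series in $(x,p)$ we use the operations
\[
\{F,G\}_0=\pa_{p_k}F\,\pa_kG-\pa_kF\,\pa_{p_k}G,\qquad \Delta=\pa_k\pa_{p_k},\qquad
E=p_k\pa_{p_k}+(b^k-x^k)\pa_k ,
\]
where $\pa_k$ always means $\pa/\pa x^k$.

\begin{lemma}\label{ident}
The following identities hold.
\begin{itemize}
\item[(i)] $p_j\pa_{p_k}b^j=x^k-b^k$, \quad $p_j\Delta b^j=d-\tr\pa_xb$, \quad $p_j\{b^j,F\}_0=-EF$.
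\item[(ii)] $E\kappa=\frac14h(1)-\frac12\int_0^1t\,h(t)\,dt$.
\item[(iii)] $E\log J=\frac12T$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $p\cdot b=p\cdot x$ gives the first identity of (i), and also $p_j\pa_kb^j=p_k$. The other two identities of (i) follow from these.

Now replace $p$ by $\tau p$ while keeping $a$ fixed. Then $x$ becomes $\tau^{-1}\int_0^\tau y(t)\,dt$, whose derivative at $\tau=1$ is $b-x$. So $E$ is the derivative at $\tau=1$ along this family. Along it $h(t)$ becomes $\tau h(\tau t)$, and $\kappa$ becomes $\frac12\int_0^\tau(t/\tau-\frac12)h(t)\,dt$. Differentiation gives (ii).

Let $Z(t)$ be the Jacobian matrix of $\phi_p^t$ at $a$. Then $\pa_xy(t)=Z(t)(\int_0^1Z)^{-1}$. By \eqref{Jkappa}, $\log J$ becomes
\[
\half\log\det\Bigl(\frac1\tau\int_0^\tau Z(t)\,dt\Bigr)-\half\int_0^\tau\Bigl(1-\frac t\tau\Bigr)h(t)\,dt
\]
along the family. Differentiation gives (iii).
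\end{proof}

\subsection{Examples}\label{secex}

\begin{enumerate}
\item {\em Triangular brackets.} Suppose $\alpha^{ij}$ depends only on the $x^k$ with $k<\min(i,j)$. Then $\pa_xy(t)$ is unipotent and $J=1$. This covers constant brackets and, in a suitable basis, nilpotent Lie algebras.
\item {\em Linear brackets.} Here $\pa_xy(t)=e^{tA}A/(e^A-1)$, where $A$ is the transpose of $\ad_p$. Hence $J=j(p)$.
\item {\em The bracket $\{\xi,u\}=u^2$.} Let $p$ be the component of the covector dual to $\xi$. Then $u(t)=u_0/(1-tpu_0)$, and centring at $u$ means $1-pu_0=e^{-pu}$. We get $\det\pa_xy(t)=e^{-pu}(1-tpu_0)^{-2}$. Therefore
\begin{equation}\label{jordanJ}
\log J=\psi(pu),\qquad \psi(s)=\frac s2\coth\frac s2-1 .
\end{equation}
\end{enumerate}

\subsection{The CBH Formula for a Lie Algebroid}\label{secalg}

Call $\alpha$ {\em fibrewise affine} if $x=(\xi,u)$ ranges over $\R^{d'}\times\Omega$, with $\Omega\subset\R^{d-d'}$ open, and
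\[
\{\xi_i,\xi_j\}=c_{ij}^k(u)\,\xi_k+\beta_{ij}(u),\qquad \{\xi_i,u^A\}=\rho_i^A(u),\qquad \{u^A,u^B\}=0 .
\]
For $\beta=0$ these are exactly the Poisson structures on duals of Lie algebroids over $\Omega$, written in a frame. The structure functions are $c$, and the anchor is $\rho$. The magnetic term $\beta$ is a $2$-cocycle. When $\Omega$ is a point and $\beta=0$, we are in the setting of \cite{Ka}.

In this context we write covectors as $(p,\hat p)$, with $p$ dual to $\xi$ and $\hat p$ dual to $u$. Put
\[
[p,q]_u^k=c_{ij}^k(u)p^iq^j,\qquad \beta_u(p,q)=\beta_{ij}(u)p^iq^j,\qquad \rho_p=p^i\rho_i .
\]
The $u$-component of $v_{(p,\hat p)}$ is $\rho_p(u)$. So the $u$-components of $\phi,m,a,b$ depend only on $(u,p)$, and we denote them by $\bar\phi,\bar m,\bar a,\bar b$. The equation for $\xi(t)$ is affine, with linear part depending only on $(u,p)$. Thus $\pa_xy(t)$ is block triangular and $J=J(u,p)$.

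Fix $u_0\in\Omega$. Given vectors $r$ and $s$, solve
\begin{equation}\label{eta}
\dot\eta+[r,\eta]_{u(t)}=s,\qquad\eta(0)=0,\qquad\text{where } u(t)=\bar\phi_r^t(u_0).
\end{equation}
The linear map $s\mapsto\eta(1)$ is $1+O(r)$, so it is invertible. Define a curve $r_\tau$ by requiring that $r_0=p$ and that the solution $\eta_\tau$ of \eqref{eta} with $r=r_\tau$ and $s=\pa_\tau r_\tau$ satisfy $\eta_\tau(1)=q$. This is the usual differential equation for multiplication in a local Lie groupoid \cite{CF,CMS}. Set
\begin{equation}\label{data}
\begin{gathered}
r=r_1,\qquad u=\bar m_r(u_0),\qquad u_1=\bar m_p(u_0),\qquad u_2=\bar m_q(\bar\phi_p^1(u_0)),\\
\Phi=\int_0^1\!\!\int_0^1\beta_{\bar\phi^t_{r_\tau}(u_0)}\bigl(r_\tau,\eta_\tau(t)\bigr)\,dt\,d\tau .
\end{gathered}
\end{equation}
After inverting $u_0\mapsto u$, we regard $r,u_1,u_2,\Phi$ as series in $p,q$ with coefficients in $C^\infty(\Omega)$.

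If $c$ is constant, the equation for $r_\tau$ is
\[
\pa_\tau r_\tau=\frac{\ad_{r_\tau}}{1-e^{-\ad_{r_\tau}}}\,q .
\]
This is the classical equation for the Hausdorff series, so $r=H(p,q)$.

\section{Multiplication by a Coordinate}

In this section and the next, $\alpha$ is arbitrary.

\subsection{Weight Computation for Trees}

For $\zeta\in\HH$ or $\zeta=1$, let $\theta(\zeta)=\lambda(\zeta,0)=\frac1\pi\arg\zeta$ and $t(\zeta)=1-\theta(\zeta)$.

\begin{lemma}\label{wedge}
For a polynomial $f$, and for $\zeta'\in\HH$ or $\zeta'=1$,
\[
\int_{\zeta\in\HH}f(t(\zeta))\,d\theta(\zeta)\wedge d_\zeta\lambda(\zeta,\zeta')=\int_0^1K(t(\zeta'),s)f(s)\,ds .
\]
\end{lemma}

\begin{proof}
Put $\theta'=\theta(\zeta')$, and let $\zeta$ run from $0$ to $\infty$ along a ray of constant $\theta$. Then $\arg(\zeta-\overline{\zeta'})$ increases by $\pi(\theta+\theta'-1)$. Also $\arg(\zeta-\zeta')$ increases by $\pi(\theta-\theta'-1)$ if $\theta>\theta'$, and by $\pi(\theta-\theta'+1)$ if $\theta<\theta'$. So $\lambda$ increases by $\theta-\mathbf 1_{\theta>\theta'}$. Since $d|\zeta|\wedge d\theta$ is positive, the integral equals $\int_0^1f(1-\theta)(\mathbf 1_{\theta>\theta'}-\theta)\,d\theta$. Substitute $s=1-\theta$.
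\end{proof}

\begin{prop}[\cite{CD}]\label{trees}
We have $\pa_qS_0(p,0,x)=b(x,p)$ and $\pa_pS_0(0,q,x)=a(x,q)$.
\end{prop}

\begin{proof}
The graphs that contribute to $\pa_qS_0(p,0,x)$ have one edge to $Y$ and $n$ edges to $X$. Every aerial vertex therefore has exactly one edge to $X$, and the other edges form a tree directed towards $Y$. Swapping the two edges at a vertex negates both $w$ and $B_\Gamma$. So we may put the edge to $X$ first and drop the factor $2^{-n}$. Each vertex then carries $v_p$.

Integrate out the vertices by Lemma \ref{wedge}, starting from the leaves. The weight is $\int_{[0,1]^n}\prod_kK(s_{k^+},s_k)\,ds$, where $k^+$ is the end of the second edge from $k$, and $s_Y=1$. The sum over labelled rooted trees with these weights and the factor $1/n!$ is the expansion of $y(1)-x$ obtained by iterating \eqref{fixed}. This proves the first formula. The second follows from \eqref{parity} and \eqref{reverse}.
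\end{proof}

\subsection{Commutation Relations}

The {\em symbol} of an operator $P$ is $e_p^{-1}Pe_p$. If two operators have symbols $F$ and $G$, their composition has symbol
\begin{equation}\label{compose}
\sum_I\frac{\h^{|I|}}{I!}\,\pa_p^IF\,\pa_x^IG .
\end{equation}
Let $L^if=x^i\star f$ and $R^jf=f\star x^j$. Differentiating \eqref{symbol} shows that $R^j$ has symbol $\pa_{q_j}S(p,0,x)$, and similarly for $L^i$. By Proposition \ref{trees}, the symbols of $L^i$ and $R^j$ have the form
\[
a^i+\h\tilde a^i+O(\h^2),\qquad b^j+\h\tilde b^j+O(\h^2),\qquad\text{with }\ \tilde b=\pa_qS_1(p,0,x).
\]
Define the subprincipal symbols $\nu_L=\tilde a-\half\Delta a$ and $\nu_R=\tilde b-\half\Delta b$. By \eqref{parity},
\begin{equation}\label{parity2}
\tilde a(x,p)=-\tilde b(x,-p),\qquad\nu_L(x,p)=-\nu_R(x,-p).
\end{equation}

\begin{lemma}\label{comm}
We have
\begin{gather}
\{a^i,b^j\}_0=0,\qquad\{a^i,a^j\}_0=\alpha^{ij}(a),\qquad\{b^i,b^j\}_0=-\alpha^{ij}(b),\label{comm0}\\
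\{a^i,\nu_R^j\}_0+\{\nu_L^i,b^j\}_0=0.\label{comm1}
\end{gather}
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\Delta\{F,G\}_0=\{\Delta F,G\}_0+\{F,\Delta G\}_0+\pa_{p_k}\pa_{p_l}F\,\pa_k\pa_lG-\pa_k\pa_lF\,\pa_{p_k}\pa_{p_l}G .
\]
Together with \eqref{compose}, this shows that $[L^i,R^j]$ has symbol
\[
\h\{a^i,b^j\}_0+\h^2\bigl(\{a^i,\nu_R^j\}_0+\{\nu_L^i,b^j\}_0+\half\Delta\{a^i,b^j\}_0\bigr)+O(\h^3).
\]
This commutator is zero by associativity. We obtain \eqref{comm1} and the first relation in \eqref{comm0}.

Next, $[L^i,L^j]$ is left multiplication by $\h\alpha^{ij}+O(\h^2)$. By Lemma \ref{wkb} at $p=0$, its symbol is $\h\alpha^{ij}(a)+O(\h^2)$. This gives the second relation. The third follows from it under $p\mapsto-p$.
\end{proof}

\subsection{One-loop Graphs on the Diagonal}\label{secdiag}

The next proposition is the key step. We first obtain it for divergence-free brackets from cyclicity. We then show that these brackets already detect every weight that occurs in it.

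An {\em aroma} is a finite connected directed graph in which every vertex has exactly one outgoing edge. It contains exactly one cycle, and we call it {\em proper} if that cycle has length at least $2$. For an aroma $\gamma$ and a vector field $v$, let
\[
F_\gamma(v)=\sum_{(i_k)}\ \prod_{k\in\gamma}\Bigl(\prod_{l\to k}\pa_{i_l}\Bigr)v^{i_k}.
\]

\begin{prop}\label{diag}
For every Poisson structure, $p_j\tilde b^j=-\frac12T$.
\end{prop}

\begin{proof}
{\em Step 1: the case $U=\R^d$, $\mu=0$.} Applying (F3) twice gives
\[
\int(x^j\star f)g\,dx=\int(g\star x^j)f\,dx
\]
for compactly supported $f,g$. Here $x^j$ may be cut off away from their supports. So $R^j$ is the transpose of $L^j$.

If an operator has symbol $F(x,p)$, its transpose has symbol $e^{\h\Delta}\bigl(F(x,-p)\bigr)$. Using \eqref{parity2} we find
\[
b+\h\tilde b=b+\h(\Delta b-\tilde b)\pmod{\h^2}.
\]
Thus $\tilde b=\half\Delta b$. Since $h=0$, Lemma \ref{ident}(i) gives the claim.

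\smallskip
{\em Step 2: both sides are sums over proper aromas.} The series $p_j\tilde b^j$ is a sum of terms $w(\Gamma)B_\Gamma(p,p)/(2^nn!)$ over prime one-loop graphs with exactly one edge to $Y$. Such a graph has $n$ edges to the ground. A vertex with two of them carries a derivative of $\alpha^{ij}p_ip_j=0$. So in a nonzero term each vertex has exactly one. The aerial part of $\Gamma$ is then an aroma $\gamma$, and it is proper because no edge joins a vertex to itself. Moreover $B_\Gamma(p,p)=\pm F_\gamma(v_p)$. Hence
\[
p_j\tilde b^j=\sum_{\gamma\text{ proper}}C(\gamma)F_\gamma(v_p),
\]
where the sum is over isomorphism classes and the constants $C(\gamma)$ do not depend on $d$ or $\alpha$.

For the other side, put $A(s)=(\pa v_p)(y(s))$. Differentiate \eqref{fixed} in $x$ and iterate:
\[
\tr\pa_xb-d=\sum_{k\ge1}\int_{[0,1]^k}K(1,s_1)K(s_1,s_2)\cdots K(s_{k-1},s_k)\,\tr\bigl(A(s_1)\cdots A(s_k)\bigr)\,ds .
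\]
Expand each $A(s)$ about $x$ and insert the tree expansion of $y(s)-x$. The $k$th term becomes a universal combination of the $F_\gamma(v_p)$ in which $\gamma$ has a cycle of length $k$. The term $k=1$ is $\int_0^1s\,h(s)\,ds$, which is exactly what is subtracted in $T$. Hence
\[
-\half T=\sum_{\gamma\text{ proper}}C'(\gamma)F_\gamma(v_p),
\]
again with constants that do not depend on $d$ or $\alpha$.

\smallskip
{\em Step 3: $C=C'$.} Fix a proper aroma $\gamma_0$ with vertices $1,\dots,n$. On $\R^n$ define $v^k(u)=\prod_{l\to k}u^l$, the empty product being $1$. Since $\gamma_0$ is proper, $v^k$ does not involve $u^k$. So $\dv v=0$.

Let $\gamma$ be any aroma with $n$ vertices. Then $F_\gamma(v)(0)$ counts the vertex maps $\iota:\gamma\to\gamma_0$ which, for each $k$, send the predecessors of $k$ bijectively onto those of $\iota(k)$. Such a map preserves edges, and its image is closed under taking predecessors and successors. As $\gamma_0$ is connected, $\iota$ is onto, and so it is an isomorphism. Thus $F_\gamma(v)(0)\ne0$ if and only if $\gamma\cong\gamma_0$.

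On $\R^{1+n}$ take the Poisson bracket $\{\xi,u^k\}=v^k(u)$, $\{u^k,u^l\}=0$. It has $\mu=0$. For the covector $p=\tau\,d\xi$ we have $v_p=\tau v$. Apply Step 1 and compare the coefficients of $\tau^n$ at the origin. This gives $C(\gamma_0)=C'(\gamma_0)$.
\end{proof}

\subsection{Leaving the Diagonal}

The commutation relations now determine all components of $\tilde b$.

\begin{prop}\label{sub}
For every Poisson structure,
\[
\nu_L^i=-\tfrac14\mu^i(a)+\{a^i,\kappa\}_0,\qquad\nu_R^j=\tfrac14\mu^j(b)+\{b^j,\kappa\}_0 .
\]
\end{prop}

\begin{proof}
The two proposed expressions satisfy the second relation in \eqref{parity2}, because $\kappa$ is even. They satisfy \eqref{comm1}, by $\{a^i,b^j\}_0=0$ and the Jacobi identity. Proposition \ref{diag} and Lemma \ref{ident} give
\[
p_j\nu_R^j=\half\int_0^1t\,h(t)\,dt=\tfrac14h(1)-E\kappa=p_j\bigl(\tfrac14\mu^j(b)+\{b^j,\kappa\}_0\bigr).
\]
Let $\omega^j$ be the difference between $\nu_R^j$ and its proposed value, and put $\omega'(x,p)=-\omega(x,-p)$. We have shown that
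\[
p_j\omega^j=0,\qquad\{a^i,\omega^j\}_0+\{\omega'^{\,i},b^j\}_0=0 .
\]
Suppose $\omega\neq0$, and let $\omega_m$ be its lowest nonzero homogeneous part in $p$. Since $a$ and $b$ are $x+O(p)$, the part of degree $m-1$ of the second equation is
\[
\pa_{p_i}\omega_m^j=(-1)^{m+1}\pa_{p_j}\omega_m^i .
\]
The first equation gives $p_i\pa_{p_j}\omega_m^i=-\omega_m^j$. Contracting the last display with $p_i$ therefore yields $m\,\omega_m=(-1)^m\omega_m$. No integer $m\ge0$ satisfies $m=(-1)^m$, so this is a contradiction.
\end{proof}

\section{From Coordinates to Exponentials}

\subsection{The Transport Equation}

For a series $F(x,p)$ write
\[
F_{[1]}=F(x_1,p),\qquad F_{[2]}=F(x_2,q),\qquad F_{[3]}=F(x,\pa_xS_0),
\]
and let $\delta F=F_{[1]}+F_{[2]}-F_{[3]}$. Apply Lemma \ref{wkb} to both sides of
\[
(e_p\star x^j)\star e_q=e_p\star(x^j\star e_q).
\]
The terms of order $\h^0$ give
\begin{equation}\label{middle}
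b^j_{[1]}=a^j_{[2]}=:z^j .
\end{equation}
To express the terms of order $\h^1$, introduce the vector fields
\[
V^j=(\pa_kb^j)_{[1]}\,\pa_{p_k}-(\pa_ka^j)_{[2]}\,\pa_{q_k}.
\]
We have $\pa_{p_k}\bigl((\pa_kb^j)_{[1]}\bigr)=(\Delta b^j)_{[1]}+(\pa_k\pa_lb^j)_{[1]}\pa_{p_k}\pa_{p_l}S_0$, and likewise for $a$. So the terms of order $\h^1$ give
\begin{equation}\label{transport}
V^jS_1+\half\dv V^j+(\nu_R^j)_{[1]}-(\nu_L^j)_{[2]}=0,
\end{equation}
where the divergence is taken with respect to $dx\,dp\,dq$.

\begin{lemma}\label{V}
\textup{(i)} For every series $F(x,p)$,
\[
V^jF_{[1]}=-(\{b^j,F\}_0)_{[1]},\qquad V^jF_{[2]}=(\{a^j,F\}_0)_{[2]},\qquad V^jF_{[3]}=0 .
\]
\textup{(ii)} A series $G(p,q,x)$ that is annihilated by all the $V^j$ and vanishes at $q=0$ is zero.
\end{lemma}

\begin{proof}
Differentiate \eqref{middle} with respect to $p_l$, $q_l$ and $x^l$. By the symmetry of the second derivatives of $S_0$, the results can be written as
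\[
V^jx_1^l=-(\pa_{p_l}b^j)_{[1]},\qquad V^jx_2^l=(\pa_{p_l}a^j)_{[2]},\qquad V^j(\pa_lS_0)=0 .
\]
Since also $V^jx=0$, the chain rule gives (i).

For (ii), note that $V^j=\pa_{p_j}-\pa_{q_j}$ up to terms with coefficients $O(p,q)$. So the lowest homogeneous part of $G$ depends on $p,q$ only through $p+q$. It vanishes at $q=0$, and hence identically.
\end{proof}

\subsection{The Tree Term}

At $q=0$ we have $x_1=x$, $x_2=b(x,p)$ and $\pa_xS_0=p$. Lemma \ref{V} and the relation $\{a^i,b^j\}_0=0$ therefore give
\begin{equation}\label{corners}
a_{[1]}=a_{[3]},\qquad b_{[2]}=b_{[3]}.
\end{equation}
Equations \eqref{middle} and \eqref{corners} say that the three centred trajectories form a triangle. By \eqref{reverse}, $q\cdot x_2=q\cdot b_{[2]}=q\cdot b_{[3]}$. Thus $\Sigma_\tau=S_0(p,\tau q,x)$ solves the Hamilton-Jacobi equation
\begin{equation}\label{HJ}
\pa_\tau\Sigma_\tau=q\cdot b(x,\pa_x\Sigma_\tau),\qquad\Sigma_0=p\cdot x .
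\end{equation}
This equation has a unique formal solution, by induction on the degree in $q$.

\subsection{The One-loop Term}

\begin{prop}\label{oneloop}
For every Poisson structure,
\[
S_1=\half\log\Theta+\delta\kappa,\qquad\text{where }\ \Theta=\frac{\det\pa_xx_1\;\det\pa_xx_2}{\det\pa_xz}.
\]
\end{prop}

\begin{proof}
Since $z=x+O(p,q)$, we may use $(z,p,q)$ as coordinates. By \eqref{middle}, $x_1=m_{-p}(z)$ and $x_2=m_q(z)$. Put $\Theta_1(z,p)=\det\pa_zx_1$ and $\Theta_2(z,q)=\det\pa_zx_2$. Then
\[
\Theta\,dx\,dp\,dq=\Theta_1\Theta_2\,dz\,dp\,dq .
\]
By Lemma \ref{V}(i) and \eqref{comm0}, in these coordinates
\[
V^j=\alpha^{jk}(z)\,\pa_{z^k}+P_k^j(z,p)\,\pa_{p_k}+Q_k^j(z,q)\,\pa_{q_k}
\]
for certain series $P,Q$.

The first two terms form the Hamiltonian vector field $-\{b^j,\cdot\,\}_0$ on the space of pairs $(x_1,p)$. It preserves the Liouville volume $dx_1\,dp=\Theta_1\,dz\,dp$. In the same way, the first and third terms form $\{a^j,\cdot\,\}_0$, which preserves $\Theta_2\,dz\,dq$. Hence
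\[
V^j\log\Theta_1+\mu^j(z)+\pa_{p_k}P_k^j=0,\qquad V^j\log\Theta_2+\mu^j(z)+\pa_{q_k}Q_k^j=0 .
\]
The divergence of $V^j$ with respect to $\Theta_1\Theta_2\,dz\,dp\,dq$ is therefore
\[
V^j\log(\Theta_1\Theta_2)+\mu^j(z)+\pa_{p_k}P_k^j+\pa_{q_k}Q_k^j=-\mu^j(z).
\]
In the original coordinates this says that $V^j\log\Theta+\dv V^j=-\mu^j(z)$. Using Lemma \ref{V}(i) once more,
\[
V^j\bigl(\half\log\Theta+\delta\kappa\bigr)+\half\dv V^j
=-\half\mu^j(z)-(\{b^j,\kappa\}_0)_{[1]}+(\{a^j,\kappa\}_0)_{[2]} .
\]
By Proposition \ref{sub}, the right side is $-(\nu_R^j)_{[1]}+(\nu_L^j)_{[2]}$. So the proposed expression solves \eqref{transport}.

At $q=0$ we have $x_1=x$ and $x_2=z$, so $\Theta=1$ and $\delta\kappa=0$. The series $S_1$ also vanishes there. Lemma \ref{V}(ii) completes the proof.
\end{proof}

\noindent{\bf Note:} The proof exhibits $\Theta\,dx\,dp\,dq$ as the product of two Liouville densities divided by $dz$. Its square root is thus the canonical half-density that \cite{CL} attaches to $|dx|^{1/2}$, and the equivalence whose existence is proved there can be taken to be $e^\kappa$. If $\mu$ is constant, then $\kappa=0$. In general $\kappa=\frac1{24}v_p(p\cdot\mu)+O(p^4)$. For $\{\xi,u\}=u^2$ this gives $\delta\kappa=-\frac16pq\,u^2+\cdots$. So the equality proved in \cite{CL} for linear brackets extends to all brackets of constant divergence, but it fails for a quadratic bracket in the plane.

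\section{Summing Up}

We can now state the two main results. Put
\[
N=(\pa_xa)^{-1}\pa_pa,\qquad W=\det\bigl(1+N_{[3]}\,\pa_x^2S_0\bigr),
\]
and recall that $S_0$ is determined by \eqref{HJ}.

\begin{thm}\label{main1}
Let $\alpha$ be any Poisson structure on an open subset of $\R^d$.
\begin{itemize}
\item[(a)] The sum $S_1$ of Kontsevich's prime one-loop graphs is given by
\[
e^{S_1}=\frac{J(\pa_pS_0,p)\,J(\pa_qS_0,q)}{J(x,\pa_xS_0)}\;W^{1/2}.
\]
\item[(b)] The $\star$-exponential of a linear function is
\[
\exp_\star(p\cdot x/\h)=\bigl(J(x,p)^{-1}+O(\h)\bigr)\,e^{p\cdot x/\h}.
\]
\end{itemize}
\end{thm}

Let $\sigma$ be the symmetrization map. It sends a monomial in the coordinates to the average of the $\star$-products of its factors, taken in all orders. For a Lie algebra, the product
\[
f\circledast g=\sigma^{-1}(\sigma f\star\sigma g)
\]
is the quantization by the enveloping algebra, which is the CBH quantization \cite[Section 2]{Ka}.

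\begin{thm}\label{main2}
Let $\alpha$ be fibrewise affine, and let $r,u_1,u_2,\Phi$ be as in \eqref{data}.
\begin{itemize}
\item[(a)] For $f,g\in C^\infty(\Omega)$, Kontsevich's product is given to all orders in $\h$ by
\begin{equation}\label{exact}
(fe^{p\cdot\xi/\h})\star(ge^{q\cdot\xi/\h})=\frac{J(u_1,p)\,J(u_2,q)}{J(u,r)}\;W^{1/2}\,f(u_1)\,g(u_2)\,e^{(r\cdot\xi+\Phi)/\h}.
\end{equation}
Here, with the derivatives of $\bar a$ and $\bar b$ evaluated at $(u,r)$,
\begin{equation}\label{Walg}
W=\det\bigl(1+(\pa_u\bar a)^{-1}\pa_p\bar a\;\pa_ur\bigr)\,\det\bigl(1+(\pa_u\bar b)^{-1}\pa_p\bar b\;\pa_ur\bigr).
\end{equation}
If $c$ is constant, then $r=H(p,q)$ and $W=1$.
\item[(b)] The map $\sigma$ is the operator $J(u,\h\pa_\xi)^{-1}$. The product $\circledast$ is given by \eqref{exact} with the three factors $J$ omitted.
\end{itemize}
\end{thm}

When $\Omega$ is a point and $\beta=0$, Theorem \ref{main2} reduces to Kathotia's theorem together with \eqref{linear}. In that case each aerial vertex of a contributing graph receives at most one edge. Every cycle is then directed, so the loop graphs of \cite{Ka} are exactly the graphs with a component of loop number one.

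Three steps remain.
\begin{enumerate}
\item We rewrite Propositions \ref{oneloop} and \ref{diag} in terms of $J$. This proves Theorem \ref{main1}.
\item We show that graphs with two or more loops vanish for fibrewise affine brackets.
\item We solve \eqref{HJ} for these brackets and deduce Theorem \ref{main2}.
\end{enumerate}

\subsection{The General Formula}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) Let $N'=(\pa_xb)^{-1}\pa_pb$. The relation $\{a^i,b^j\}_0=0$ says that $N'=N^{\mathsf T}$. Since $\pa_x^2S_0$ is symmetric, we also have $W=\det(1+N'_{[3]}\pa_x^2S_0)$.

Write $l_1,l_2,l_z$ for the logarithms of $\det\pa_xx_1$, $\det\pa_xx_2$ and $\det\pa_xz$. Differentiate \eqref{corners} and \eqref{middle} in $x$ and take determinants:
\[
\mathsf a_{[1]}+l_1=\mathsf a_{[3]}+\log W,\qquad
\mathsf b_{[2]}+l_2=\mathsf b_{[3]}+\log W,\qquad
l_z=\mathsf b_{[1]}+l_1=\mathsf a_{[2]}+l_2 .
\]
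Averaging the two expressions for $l_z$ gives
\[
\log\Theta=l_1+l_2-l_z=\half\bigl(l_1+l_2-\mathsf b_{[1]}-\mathsf a_{[2]}\bigr)=\log W-\half\,\delta(\mathsf a+\mathsf b).
\]
By Proposition \ref{oneloop} and \eqref{Jkappa}, $S_1=\half\log W+\delta\log J$.

(b) The series $\mathcal E=\exp_\star(p\cdot x/\h)$ is characterized by $\mathcal E|_{p=0}=1$ and $p_k\pa_{p_k}\mathcal E=\h^{-1}p_jR^j\mathcal E$. Write $\mathcal E=Ge_p$. By \eqref{compose}, \eqref{reverse} and Lemma \ref{ident}(i), the equation becomes
\begin{equation}\label{Geq}
EG=(p_j\tilde b^j)\,G+\h\,\mathcal QG .
\end{equation}
Here $\h\mathcal QG$ is $\h^{-1}p_j$ times the terms of order $\h^2$ and higher in the composition \eqref{compose} of the symbol of $R^j$ with $G$.

The operators $(b-x)\cdot\pa_x$, $p_j\tilde b^j$ and $\mathcal Q$ all raise the degree in $p$. So \eqref{Geq} determines $G$ degree by degree, and $G\in\A[[p,\h]]$. Modulo $\h$ the equation is $EG=-\half TG$, by Proposition \ref{diag}. By Lemma \ref{ident}(iii), its solution with constant term $1$ is $J^{-1}$.
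\end{proof}

As a check, Lemma \ref{ident}(iii) gives $\log J=\frac1{48}\tr\bigl((\pa v_p)^2\bigr)+O(p^4)$, while $W-1$ starts in degree three. So $S_1$ starts with $-\frac1{24}\tr(\pa v_p\,\pa v_q)$. This is the known contribution of the loop with two vertices.

\subsection{Admissible Graphs for a Lie Algebroid}\label{seccount}

\begin{lemma}\label{count}
If $\alpha$ is fibrewise affine, then $S_\ell=0$ for $\ell\ge2$. The series $S_1$ does not depend on $\xi,\hat p,\hat q$, and $S_0$ is affine in these variables jointly.
\end{lemma}

\begin{proof}
Split $\alpha$ into its $c$-, $\beta$- and $\rho$-parts and expand $B_\Gamma$ multilinearly. Call an edge a $\xi$-edge or a $u$-edge according to its index.

In a nonzero term, every aerial $\xi$-edge ends at a $c$-vertex, and no $c$-vertex receives two $\xi$-edges. Every $u$-edge starts at a $\rho$-vertex, and each $\rho$-vertex emits exactly one. Therefore
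\begin{align*}
1-\ell=n-\#\{\text{aerial edges}\}={}&\#\{c\text{-vertices receiving no }\xi\text{-edge}\}\\
&+\#\{\beta\text{-vertices}\}+\#\{u\text{-edges to the ground}\}.
\end{align*}
The first number on the right is the degree of the term in $\xi$. The last is its degree in $(\hat p,\hat q)$. All three assertions follow.
\end{proof}

\subsection{The Product in Closed Form}

\begin{lemma}\label{S0alg}
If $\alpha$ is fibrewise affine, then $S_0=r\cdot\xi+\hat p\cdot u_1+\hat q\cdot u_2+\Phi$.
\end{lemma}

\begin{proof}
Fix $u_0$, and write $u_\tau(t)=\bar\phi_{r_\tau}^t(u_0)$ and $\bar u_\tau=\bar m_{r_\tau}(u_0)$. For constant vectors $r,\eta$ the Jacobi identity gives $[\rho_r,\rho_\eta](u)=\rho_{[r,\eta]_u}(u)$. By \eqref{eta}, the curve $D(t)=\rho_{\eta_\tau(t)}(u_\tau(t))$ then satisfies
\[
\dot D=(\pa\rho_{r_\tau})D+\rho_{\pa_\tau r_\tau},\qquad D(0)=0 .
\]
This is the variational equation for $\pa_\tau u_\tau(t)$, so $D=\pa_\tau u_\tau$. Integrating in $t$, and separately setting $t=1$, we obtain
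\begin{equation}\label{var}
\pa_\tau\bar u_\tau=\int_0^1\rho_{\eta_\tau(t)}(u_\tau(t))\,dt,\qquad u_\tau(1)=\bar\phi_q^\tau\bigl(\bar\phi_p^1(u_0)\bigr).
\end{equation}

Take any $\hat r$, and let $(\xi(t),u_\tau(t))$ be the trajectory of the covector $(r_\tau,\hat r)$ centred at $(\xi,\bar u_\tau)$. By \eqref{eta},
\[
\frac d{dt}\bigl(\eta_\tau\cdot\xi(t)\bigr)=\pa_\tau r_\tau\cdot\xi(t)+\beta_{u_\tau(t)}(r_\tau,\eta_\tau)-\hat r\cdot\rho_{\eta_\tau}(u_\tau(t)).
\]
Integrate over $[0,1]$ and use \eqref{var}. The result is
\begin{equation}\label{ham}
(q,\hat q)\cdot b\bigl((\xi,\bar u_\tau),(r_\tau,\hat r)\bigr)=\pa_\tau r_\tau\cdot\xi-\hat r\cdot\pa_\tau\bar u_\tau+I_\tau,
\end{equation}
where
\[
I_\tau=\int_0^1\beta_{u_\tau(t)}(r_\tau,\eta_\tau(t))\,dt+\hat q\cdot u_\tau(1).
\]

The map $u_0\mapsto\bar u_\tau$ is invertible, so we may define $\Sigma_\tau$ by
\[
\Sigma_\tau(\xi,\bar u_\tau)=r_\tau\cdot\xi+\hat p\cdot\bar m_p(u_0)+\int_0^\tau I_{\tau'}\,d\tau' .
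\]
Then $\Sigma_0=p\cdot\xi+\hat p\cdot u$ and $\pa_\xi\Sigma_\tau=r_\tau$. Differentiate the definition in $\tau$ at fixed $u_0$, and compare with \eqref{ham} for $\hat r=\pa_u\Sigma_\tau$. This shows that $\Sigma_\tau$ solves \eqref{HJ}. So $S_0=\Sigma_1$. Finally, $\int_0^1I_\tau\,d\tau=\Phi+\hat q\cdot u_2$ by \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) By Lemmas \ref{count} and \ref{S0alg},
\[
e_{(p,\hat p)}\star e_{(q,\hat q)}=e^{S_1}\exp\bigl((r\cdot\xi+\hat p\cdot u_1+\hat q\cdot u_2+\Phi)/\h\bigr),
\]
with $S_1$ independent of $\hat p,\hat q$. For polynomial $f,g$, apply $f(\h\pa_{\hat p})g(\h\pa_{\hat q})$ and set $\hat p=\hat q=0$. This produces the factor $f(u_1)g(u_2)$. Smooth $f,g$ are handled by jets, as in Lemma \ref{wkb}.

The $u$-components of $x_1,x_2$ are $u_1,u_2$, and the $\xi$-component of $\pa_xS_0$ is $r$. So Theorem \ref{main1}(a) gives \eqref{exact}.

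To compute $W$, use blocks ordered as $(\xi,u)$. Since $\bar a$ depends only on $(u,p)$, the lower block row of $N$ is $(N_{21},0)$ with $N_{21}=(\pa_u\bar a)^{-1}\pa_p\bar a$. The same holds for $N'=N^{\mathsf T}$, with $\bar b$ in place of $\bar a$. Hence
\[
N\,\pa_x^2S_0=
\begin{pmatrix}*&(N'_{21})^{\mathsf T}\\N_{21}&0\end{pmatrix}
\begin{pmatrix}0&\pa_ur\\(\pa_ur)^{\mathsf T}&*\end{pmatrix}
=\begin{pmatrix}(\pa_ur\,N'_{21})^{\mathsf T}&*\\0&N_{21}\,\pa_ur\end{pmatrix},
\]
and \eqref{Walg} follows. If $c$ is constant, then $r=H(p,q)$ does not depend on $u$, so $W=1$.

(b) By Lemma \ref{count}, the symbol of $R^j$ is exactly $b^j+\h\tilde b^j$, where $b^j$ is affine in $\hat p$ and $\tilde b^j$ is independent of $\hat p$. The series $J^{-1}$ depends on $x$ only through $u$. So its composition \eqref{compose} with this symbol has no terms of order $\h^2$ or higher. Thus $\mathcal QJ^{-1}=0$, and $G=J^{-1}$ solves \eqref{Geq} exactly. This says that
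\[
\sigma(e_{(p,\hat p)})=J(u,p)^{-1}e_{(p,\hat p)},
\]
that is, $\sigma=J(u,\h\pa_\xi)^{-1}$.

Now apply \eqref{exact} to $\sigma(fe^{p\cdot\xi/\h})$ and $\sigma(ge^{q\cdot\xi/\h})$. The two factors $J$ in the numerator cancel. Applying $\sigma^{-1}=J(u,\h\pa_\xi)$ to the result multiplies it by $J(u,r)$, which cancels the denominator.
\end{proof}

For example, the Kontsevich product of $\{\xi,u\}=u^2$ is
\[
(fe^{p\xi/\h})\star(ge^{q\xi/\h})=f(u_1)\,g(u_2)\,e^{\psi(pu_1)+\psi(qu_2)-\psi((p+q)u)}\,e^{(p+q)\xi/\h},
\]
where $\psi$ is as in \eqref{jordanJ} and
\[
e^{-pu_1}=\frac{q+p\,e^{-(p+q)u}}{p+q},\qquad pu_1+qu_2=(p+q)u .
\]

\begin{cor}
\begin{itemize}
\item[(i)] If $\alpha$ is fibrewise affine, and triangular for some ordering of the coordinates, then $\star=\circledast$.
\item[(ii)] For every $\alpha$, the coefficients of $S_0$ and $S_1$ are polynomials over $\mathbb Q$ in the $\alpha^{ij}$ and their derivatives. For fibrewise affine $\alpha$, the same holds for the coefficients of $\star$ at every order.
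\item[(iii)] If $\alpha$ is real analytic, then $S_1$ converges near $p=q=0$, locally in $x$. If $\alpha$ is also fibrewise affine and $f,g$ are real analytic on $\Omega$, then Kontsevich's series for $(fe^{p\cdot\xi})\star(ge^{q\cdot\xi})$ converges for small $|\h|$, locally uniformly in $(p,q,x)$.
\end{itemize}
\end{cor}

\begin{proof}
(i) In this case $J=1$, by Section \ref{secex}.

(ii) The recursions \eqref{fixed} and \eqref{HJ}, and the formula of Theorem \ref{main1}(a), introduce only rational numbers. For the second assertion use Lemma \ref{count}.

(iii) The series $y$, and hence $a,b,J,N$, converge by the analytic dependence of flows and the inverse function theorem. The series $S_0$ converges by the Cauchy-Kovalevskaya theorem applied to \eqref{HJ}; this was first proved in \cite{Dh}. So $S_1$ converges by Theorem \ref{main1}(a). For the last assertion, replace $(p,q)$ by $(\h p,\h q)$ in \eqref{exact}. Since $r$ and $\Phi$ vanish at $p=q=0$, the right side is analytic at $\h=0$.
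\end{proof}

Part (i) is the nonlinear form of Kathotia's result for nilpotent Lie algebras. Part (ii) holds even though individual weights involve $\zeta(3)^2/\pi^6$, already for graphs that occur in the linear case \cite{FW}.

\subsection{Epilogue}

Both $S_0$ and $S_1$ are expressed through the flows of linear Hamiltonians, and for Lie algebroids they make up the whole product. The following questions remain.

\begin{enumerate}
\item Does $S_2$ have a closed form for general $\alpha$? Cyclicity gave us the one-loop term on the diagonal, but the same argument gives no information at two loops. A vertex with two aerial edges also survives on the diagonal there, so aromas no longer suffice.
\item What replaces $J$ for the logarithmic weights of \cite{ARTW}? Our proof uses (F2) and (F3), which are properties of the harmonic angle.
\item The factor $J$ depends on the affine structure of $U$. Is there a version of Theorem \ref{main2} over an arbitrary base manifold, with centres of mass defined by a connection, which describes the globalized Kontsevich product?
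\end{enumerate}

\end{document}
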